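\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Separating the sheath field from the particle charge\\
with nonlinear vertical oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The oscillations of a particle in a plasma sheath give the product
of its charge and the electric field. A method is derived that
gives the two profiles separately, without prescribing the form of
the field, the charging currents, or the driving force. It is shown
that a weak, rapidly alternating voltage produces a mean force
whose frequency dependence is a constant plus a Lorentzian, and
that the half-width is the local charging rate. Four records of the
motion then yield the field, the charge, and the charging rate in
closed form over the range swept by the particle. The error is of
first order in the ratio of the oscillation frequency to the
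charging rate, at a measurement accuracy for which slow excitation
leaves the profiles undetermined. A local formula valid for any
charging rate is also obtained. One normalization constant remains
free, and no trajectory can fix it.
\end{abstract}

\maketitle

A levitated microparticle is a much simpler probe of the sheath
field $E(z)$ than laser spectroscopy \cite{Czar}. Ivlev {\it et
al.} \cite{Ivlev} showed that its nonlinear resonances give the
cubic and quartic terms of the sheath potential, up to a common
factor, provided that the particle charge $Q$ is independent of the
height $z$. When the charge varies, this procedure returns the
product $Q(z)E(z)$, and the nonlinearity may belong to either
factor \cite{Zafiu,Wang}.

Later work extended the range of the measurement by using particles
of several sizes \cite{Basner}, hypergravity \cite{Beckers}, and
falling particles \cite{Douglass}. M\'endez Harper {\it et al.}
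\cite{Harper} extracted the force from centimeter-sized
oscillations and, with the help of modeling, estimated the charge
profile and a charging rate. Ding {\it et al.} \cite{Ding} carried
the expansion of Ref.~\cite{Ivlev} one order further. They found
that quite different pairs $Q(z)$, $E(z)$ fit their data, and left
the choice to future experiments. In these single-particle methods
the separation of the product rests on an assumption about the
field or the charge. The charge gradient is known to alter the
damping of the oscillations \cite{Nunomura,IKM,Pustylnik}, but it
enters divided by the charging rate, which is another unknown
function of height.

In this Letter, we show how to measure that function with the same
particle, and thereby obtain $E(z)$ and $Q(z)$ with no expansion in
the oscillation amplitude and no model of either profile. We use
the nonlinear rectification of a fast voltage. Reading a fast
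relaxation from a slow mechanical resonator is an idea from
electrostatic force microscopy \cite{Garrillo,Borgani}, and Park
{\it et al.} \cite{Park} observed that a kHz voltage changes the
charge and the resonances of a dust particle. What is new here is
the general frequency dependence of the rectified force, the
inversion that follows from it, and a bound on what slow excitation
can achieve. The work is theoretical; no experiment or simulation
is reported.

{\it Proposed setup and results} --- A spherical particle of mass
$M$ levitates at $z=0$ on the symmetry axis of the discharge. A
voltage $U(t)$ is applied to the electrode, or to a wire as in
Ref.~\cite{Ivlev}. We assume that the motion obeys
\begin{equation}\label{model}
\ddot z+2\gamma\dot z+g=\frac{Q\,E(z,U)}{M},\qquad
\dot Q=I(Q,z,U),
\end{equation}
where the rf-averaged field $E$ and the net current $I$ are {\it
unknown} smooth functions, with $\partial I/\partial Q<0$. The gas
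damping rate $\gamma$ is found from small horizontal oscillations,
which by symmetry do not change the charge in first order.

Let $Q_0<0$ be the equilibrium charge, $I(Q_0,z,U)=0$, and let
$\nu=-\partial I/\partial Q$ at $Q=Q_0$ be the charging rate. We
define
\begin{equation}\label{def}
f=\frac{Q_0E}{M},\qquad \eta=\frac{f}{\nu}\,\frac{Q_0'}{Q_0},
\end{equation}
where a prime denotes $\partial/\partial z$ and $U=0$ unless stated
otherwise. Thus $f(0)=g$, and $\omega_0^2=-f'(0)>0$ defines the
resonance frequency. For micron-sized particles the ratio
$\epsilon=\omega_0/\nu(0)$ is usually small. In order estimates, we
measure time in units of $1/\omega_0$, length in $g/\omega_0^2$,
charge in $|Q_0(0)|$, and $U$ in units of the voltage that changes
the field or the currents by a factor of order unity.

Our first result concerns slow excitation, on the time scale
$1/\omega_0$, of any waveform and strength. Put $Q_*=Q_0(0)$,
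choose any fixed $p>0$, and make the following replacement at every
$z$ and $U$:
\begin{equation}\label{family}
Q_0\to Q_*(Q_0/Q_*)^{p},\qquad E\to E\,(Q_0/Q_*)^{1-p},\qquad
\nu\to p\nu .
\end{equation}
If the charge varies with height, the field profile changes by an
amount of order unity. Yet for a particle driven smoothly from
rest, the position, velocity, and acceleration change only by
$O(\epsilon^2)$ over any fixed number of periods. Data of that
accuracy therefore cannot determine the field, even when delayed
charging is included in the fit. This holds for any $g$, and hence
also in a centrifuge.

The ambiguity disappears when we apply a carrier, $U=u\cos\Omega
t$, with small $u$ and with $\Omega$ comparable to $\nu$. The
trajectory, smoothed over the carrier period, satisfies
\begin{equation}\label{slow}
\ddot z+[2\gamma+\eta(z)]\dot z+g=f(z)+u^2R(z,\Omega)
+O(\epsilon^2+u^4),
\end{equation}
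and for {\it any} functions $E$ and $I$ the rectified force has the
form
\begin{equation}\label{lor}
R(z,\Omega)=A(z)+B(z)\,\frac{\nu^2(z)}{\nu^2(z)+\Omega^2}.
\end{equation}
The coefficients $A$ and $B$ depend on the details of the plasma,
but we shall not need their values.

The measurement consists of four records. In each, a large
oscillation is excited in the usual way and the low-frequency drive
is switched off. The first record is taken without the carrier. Let
$v_+$ and $v_-$ be the velocities at an upward and a downward
passage through the height $z$, and let $w_\pm$ be the
corresponding values of $w=\ddot z+2\gamma\dot z+g$. Then
\begin{equation}\label{pass}
f(z)=\frac{v_+w_--v_-w_+}{v_+-v_-},\qquad
\eta(z)=-\frac{w_+-w_-}{v_+-v_-}.
\end{equation}
This step is a version of the restoring-force method \cite{Masri}.
The other records are taken with three carriers of the same
amplitude and frequencies $\Omega_1<\Omega_2<\Omega_3$. A passage
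through $z$ in the $j$th of them gives $R_j=(w+\eta\dot z-f)/u^2$.
With $y_j=\Omega_j^2$, the charging rate is
\begin{equation}\label{nu}
\nu^2(z)=\frac{y_3D_2-y_1D_1}{D_1-D_2},\qquad
D_j=\frac{R_{j+1}-R_j}{y_{j+1}-y_j}.
\end{equation}
The two profiles now follow separately:
\begin{equation}\label{main}
\frac{Q_0(z)}{Q_0(0)}=\exp\int_0^z\frac{\nu\eta}{f}\,d\zeta,\qquad
\frac{E(z)}{E(0)}=\frac{f(z)}{g}
\exp\left(-\int_0^z\frac{\nu\eta}{f}\,d\zeta\right).
\end{equation}

Equation (\ref{main}) is the main result. It holds on any interval
around $z=0$ that is crossed in all four records and on which $f$,
$|B|$, and $v_+-v_-$ stay away from zero. The condition $B\ne0$ can
be checked from the data, since it is equivalent to $R_1\ne R_2$.
If the measured terms of Eq.~(\ref{slow}) have errors of at most
$\delta\ll\epsilon$, and we choose $u^2\sim\epsilon$, then
\begin{equation}\label{err}
\text{relative error of Eqs.~(\ref{nu}) and (\ref{main})}
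=O(\epsilon+\delta/\epsilon).
\end{equation}
For $\delta\sim\epsilon^2$ this is $O(\epsilon)$, whereas slow
excitation leaves an uncertainty of order unity. The result of
Ref.~\cite{Ivlev} corresponds to omitting the exponential factor in
$E(z)$ and replacing $f$ by a cubic polynomial.

At the levitation height, the condition $\epsilon\ll1$ can be
dropped. Let small free vertical oscillations have the complex
exponents $-\Gamma\pm i(\omega_1^2-\Gamma^2)^{1/2}$, with
$\Gamma>0$. The mean displacement caused by a weak carrier, taken
at five frequencies, gives a rate $\lambda$ through
Eq.~(\ref{lam}) below. Then, exactly,
\begin{equation}\label{local}
\nu=\lambda+2(\Gamma-\gamma),\qquad
-g\frac{E'}{E}=\omega_1^2+2(\Gamma-\gamma)(\lambda-2\gamma),\qquad
\frac{Q_0'}{Q_0}=-\frac{E'}{E}-\frac{\lambda\omega_1^2}{g\nu}.
\end{equation}
For $\Gamma=\gamma$ we recover the constant-charge relation
$-gE'/E=\omega_0^2$ used in Ref.~\cite{Basner}. Neither the mass
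nor the radius appears in Eq.~(\ref{local}), so particles
levitating at different heights can be combined without any
relation between charge and size.

As in Ref.~\cite{Ivlev}, one overall factor is left free. This
cannot be avoided: rescaling $Q$ and $I$ by a positive constant,
and $E$ by its inverse, preserves every trajectory of
Eq.~(\ref{model}). A single value of the charge, e.g., from a
binary collision \cite{Konopka}, or a single potential difference
within the measured interval fixes both profiles.

{\it Theory and discussion} --- We assume that $E$, $\epsilon I$,
and their derivatives are bounded independently of $\epsilon$ for
$z$ and $U$ in closed intervals and for $Q_a\le Q\le Q_b<0$. For
some constant $m>0$, let $\epsilon I_Q\le-m$ everywhere,
$\epsilon I\ge m$ at $Q_a$, and $\epsilon I\le-m$ at $Q_b$, so that
the charge cannot leave its interval. (Subscripts $Q$ and $U$
denote partial derivatives.) The particle stays in the given range
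of heights, and $\gamma$ and $\dot z$ are bounded. By
Eq.~(\ref{model}), $\ddot z$ is then bounded too. The numbers
$\epsilon\Omega_j$ are fixed, positive, and distinct. We treat both
kinds of excitation together by writing $U=u(t)c(\theta)$ with
$\theta=\Omega t$. Here $c=1$ for a slow drive, $c=\cos\theta$ for
the carrier, and $u$, $\dot u$, $\ddot u$ are bounded.

First, let us eliminate the charge. We follow the method of
averaging \cite{Sanders} and estimate the remainder directly. For
frozen $z$ and $u$, the period map of the equation
\begin{equation}\label{P}
\Omega\,\partial_\theta P=I(P,z,uc)
\end{equation}
is a contraction of $[Q_a,Q_b]$, because $I_Q<0$. Hence there is a
unique $2\pi$-periodic solution $P(\theta,z,u)$, which is smooth in
$z$ and $u$ by the implicit function theorem. Let $P_1$ and $P_2$
be the periodic solutions of
\begin{equation}\label{P12}
(\Omega\,\partial_\theta-I_Q)P_1=-\partial_zP,\qquad
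(\Omega\,\partial_\theta-I_Q)P_2=-\partial_uP,
\end{equation}
with $I_Q$ taken at $Q=P$. After multiplication by $\epsilon$,
these are damped linear equations with coefficients of order unity
and right-hand sides $O(\epsilon)$. Thus $P_{1,2}$ and their
derivatives are $O(\epsilon)$.

Along the true trajectory, put $\hat Q=P+\dot zP_1+\dot uP_2$.
Differentiating and using Eqs.~(\ref{P}) and (\ref{P12}), we get
\begin{equation}
\frac{d\hat Q}{dt}=I(P,z,U)+I_Q\,(\dot zP_1+\dot uP_2)+O(\epsilon)
=I(\hat Q,z,U)+O(\epsilon).
\end{equation}
The first remainder contains $\ddot zP_1$, $\ddot uP_2$, and the
derivatives of $P_{1,2}$ with respect to $z$ and $u$. The second
equality holds because $I_{QQ}(\hat Q-P)^2=O(\epsilon)$. By the
mean value theorem, the difference $\rho=Q-\hat Q$ obeys
$\dot\rho=-k(t)\rho+O(\epsilon)$ with $k\ge m/\epsilon$, so that
\begin{equation}
|\rho(t)|\le|\rho(0)|\,e^{-mt/\epsilon}+O(\epsilon^2).
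\end{equation}
After a transient of duration $O(\epsilon\ln\epsilon^{-1})$ we
therefore have
\begin{equation}\label{red}
\ddot z+2\gamma\dot z+g=\frac{E(z,U)}{M}
\left(P+\dot zP_1+\dot uP_2\right)+O(\epsilon^2).
\end{equation}
No expansion in $z$ or $u$ has been made so far.

For a slow drive, $P=Q_0(z,u)$, $P_1=-\partial_zQ_0/\nu$, and
$P_2=-\partial_uQ_0/\nu$. A particle driven smoothly from
equilibrium has $\rho(0)=0$, so there is no transient, and
Eq.~(\ref{red}) becomes
\begin{equation}\label{slowdrive}
\ddot z+2\gamma\dot z+g=f(z,U)\left[1-\frac1{\nu(z,U)}
\frac{d}{dt}\ln|Q_0(z,U)|\right]+O(\epsilon^2).
\end{equation}
The replacement (\ref{family}) can be realized by a current linear
in $Q$, which satisfies our assumptions. It preserves $f$ and
multiplies both $\nu$ and $d\ln|Q_0|/dt$ by $p$. The two motions
thus obey the same equation (\ref{slowdrive}), apart from the
remainders. By Gronwall's inequality, their positions and
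velocities differ by $O(\epsilon^2)$ on any fixed time interval.
Equation (\ref{slowdrive}) then gives the same bound for the
accelerations, which proves the first result.

Next, we consider the carrier. We smooth Eq.~(\ref{red}) with the
triangular window $K(s)=(T-|s|)/T^2$, where $|s|\le
T=2\pi/\Omega=O(\epsilon)$. For $0\le s\le T$ we have
$K(s)+K(s-T)=1/T$ and $sK(s)+(s-T)K(s-T)=0$. Hence any
$2\pi$-periodic function $G$ with mean $\langle G\rangle$ satisfies
\begin{equation}\label{window}
\int K(s)\,G(\theta+\Omega s)\,ds=\langle G\rangle,\qquad
\int sK(s)\,G(\theta+\Omega s)\,ds=0 .
\end{equation}
In the term $EP$, we expand the slow arguments $z(t+s)$ and
$u(t+s)$ to first order in $s$. The linear part drops out by
Eq.~(\ref{window}), and the remainder is $O(\epsilon^2)$. In the
terms with $P_{1,2}=O(\epsilon)$, it is enough to freeze $z$, $u$,
$\dot z$, and $\dot u$. The smoothed position and velocity differ
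from the true ones by $O(\epsilon^2)$ and $O(\epsilon)$,
respectively, so they can be substituted on the right-hand side.
The smoothed trajectory therefore obeys
\begin{equation}\label{avg}
M(\ddot z+2\gamma\dot z+g)=\langle EP\rangle+\dot z\langle
EP_1\rangle+\dot u\langle EP_2\rangle+O(\epsilon^2).
\end{equation}
Reversing the sign of $u$ is equivalent to shifting $\theta$ by
$\pi$. The first two averages are thus even in $u$, and the third
is odd. In particular, $\langle EP_1\rangle=-M\eta+O(\epsilon u^2)$
and $\langle EP_2\rangle=O(\epsilon u)$.

To find $\langle EP\rangle$, we substitute
$P=Q_0+uq_1+u^2q_2+\dots$ in Eq.~(\ref{P}):
\begin{align}
(\Omega\,\partial_\theta+\nu)q_1&=I_U\cos\theta,\label{q1}\\
(\Omega\,\partial_\theta+\nu)q_2&=\tfrac12I_{QQ}\,q_1^2
+I_{QU}\,q_1\cos\theta+\tfrac12I_{UU}\cos^2\theta.\label{q2}
\end{align}
The first equation gives $q_1={\rm Re}\,[I_Ue^{i\theta}/
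(\nu+i\Omega)]$. With $b=I_U/\nu$, we obtain
\begin{equation}\label{corr}
\langle q_1\cos\theta\rangle=\frac b2\,\frac{\nu^2}{\nu^2+\Omega^2},
\qquad
\langle q_1^2\rangle=\frac{b^2}2\,\frac{\nu^2}{\nu^2+\Omega^2}.
\end{equation}
Both averages contain the same Lorentzian, which is why the form of
the currents does not matter. The coefficient of $u^2$ in $\langle
EP\rangle$ is $MR=E\langle q_2\rangle+E_U\langle
q_1\cos\theta\rangle+\frac14Q_0E_{UU}$. Taking $\langle q_2\rangle$
from the average of Eq.~(\ref{q2}), we arrive at Eq.~(\ref{lor})
with
\begin{equation}\label{AB}
MA=\frac14\left(Q_0E_{UU}+\frac{E\,I_{UU}}{\nu}\right),\qquad
MB=\frac b2\left[E_U+\frac E\nu\left(I_{QU}+\frac b2I_{QQ}\right)
\right].
\end{equation}
Since $2\epsilon u^2\le\epsilon^2+u^4$, Eq.~(\ref{avg}) now reduces
to Eq.~(\ref{slow}). The same is true if the carrier amplitude is
modulated on the time scale $1/\omega_0$, with $u$ in the remainder
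replaced by its maximum.

Now we can reconstruct the profiles. Without the carrier,
Eq.~(\ref{slow}) reads $w_\pm=f-\eta v_\pm$, and its solution is
Eq.~(\ref{pass}). From Eq.~(\ref{lor}) we find
\begin{equation}\label{D}
D_j=-\frac{B\nu^2}{(\nu^2+y_j)(\nu^2+y_{j+1})},\qquad
D_1-D_2=-\frac{B\nu^2(y_3-y_1)}{\prod_{j=1}^3(\nu^2+y_j)}.
\end{equation}
Hence $D_1(\nu^2+y_1)=D_2(\nu^2+y_3)$, which is Eq.~(\ref{nu}).
Integrating $Q_0'/Q_0=\nu\eta/f$ and using $E=Mf/Q_0$, we get
Eq.~(\ref{main}).

The errors follow from the same steps. Those of $f$ and $\eta$ are
$O(\epsilon^2+\delta)$. Those of $R_j$ are
$O[(\epsilon^2+u^4+\delta)/u^2]$, which is
$O(\epsilon+\delta/\epsilon)$ for $u^2\sim\epsilon$. In the
variables $\epsilon^2y_j$, Eq.~(\ref{nu}) gives $\epsilon^2\nu^2$
as a smooth function of the $R_j$, because by Eq.~(\ref{D}) its
denominator stays away from zero. The relative error of $\nu$ is
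therefore $O(\epsilon+\delta/\epsilon)$. Since $\nu=O(1/\epsilon)$
and $\eta=O(\epsilon)$, the absolute error of $\nu\eta/f$ is of the
same order, uniformly in $z$. This proves Eq.~(\ref{err}).

For the local result we return to Eq.~(\ref{model}) with arbitrary
$\nu$. Near equilibrium, the vector $X=(z,\dot z,Q-Q_*)$ obeys
$\dot X={\cal L}X+hU+N(X,U)+\dots$, where $h$ is a constant vector
and $N$ is quadratic. The linear part is the delayed-charging model
of Ref.~\cite{IKM}. Its characteristic polynomial is
\begin{align}
\Delta(s)&=\left(s^2+2\gamma s-gE'/E\right)(s+\nu)-g\nu Q_0'/Q_0
\nonumber\\
&=(s^2+2\Gamma s+\omega_1^2)(s+\lambda),\label{char}
\end{align}
where the second line defines $\lambda$. Comparing the coefficients
of $s^2$, $s$, and $1$ gives the three relations (\ref{local}), and
shows that $\lambda=\nu\omega_0^2/\omega_1^2>0$.

It remains to measure $\lambda$. The equilibrium is stable, so a
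weak carrier produces a periodic response that is smooth in $u$.
Its first-order part is $X_1=u\,{\rm Re}\,[(i\Omega-{\cal
L})^{-1}he^{i\Omega t}]$. Its mean is even in $u$ and equals
$\langle X\rangle=-{\cal L}^{-1}\langle N(X_1,U)\rangle+O(u^4)$. By
Cramer's rule, the complex amplitudes of $X_1/u$ and $U/u$ are real
polynomials in $i\Omega$, of degree at most three, divided by
$\Delta(i\Omega)$. The mean of a product of two such oscillations
is a polynomial of degree at most three in $y=\Omega^2$, divided by
$|\Delta(i\Omega)|^2$. Using Eq.~(\ref{char}), we conclude that
\begin{equation}\label{Y}
Y(y)\equiv\left[(\omega_1^2-y)^2+4\Gamma^2y\right]
\lim_{u\to0}\frac{\langle z\rangle}{u^2}
=S(y)+\frac{W}{y+\lambda^2},
\end{equation}
where $S$ is at most quadratic and $W$ is a constant.

Let ${\cal D}_1$ and ${\cal D}_2$ be the third divided differences
of the measured $Y$ on the points $y_1,\dots,y_4$ and
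$y_2,\dots,y_5$. They annihilate $S$, and each equals
$-W/\prod(y_j+\lambda^2)$, with the product taken over its own four
points. Whenever they are nonzero,
\begin{equation}\label{lam}
\lambda^2=\frac{y_5{\cal D}_2-y_1{\cal D}_1}{{\cal D}_1-{\cal D}_2}.
\end{equation}
For small $\epsilon$ and $\Omega\sim\nu$, the first-order
displacement is $O(\epsilon^2u)$ and $Y$ reduces to
$y^2R/\omega_0^2$. In that limit $W\ne0$ follows from $B\ne0$.

The condition $B\ne0$ requires the voltage to modulate the charging
current. To see the size of the effect, take the usual
orbit-limited form \cite{Fortov},
$I=I_i(Q,z)-I_e(z)\exp(Q/Q_T+\chi U)$. Here $I_i$ is linear and
nonincreasing in $Q$, $Q_T$ is the particle capacitance times
$T_e/e$, and $\chi$ describes the modulation of the electron
density. Let $\sigma\in(0,1]$ be the fraction of $\nu$ due to the
electrons. Then $b=-\chi\sigma Q_T$, $I_{QU}=-\chi\sigma\nu$, and
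$I_{QQ}=-\sigma\nu/Q_T$, so that Eq.~(\ref{AB}) gives
\begin{equation}\label{Bex}
\frac Bf=\frac{\sigma Q_T}{2Q_0}\left[\chi^2\sigma
\left(1-\frac\sigma2\right)-\chi\frac{E_U}{E}\right].
\end{equation}
A less negative electrode is expected to admit more electrons and
to weaken the field, so that $\chi E_U/E\le0$. The two terms then
add, and $|B|/f\ge\chi^2\sigma^2Q_T/(4|Q_0|)$.

For an estimate, we take $\omega_0/2\pi=17$~Hz and
$\gamma/2\pi=0.067$~Hz from Ref.~\cite{Ivlev}. We also assume
$\nu=3\times10^3$~s$^{-1}$, $|Q_0/Q_0'|=10$~mm, $|Q_0|/Q_T=2.5$,
$\sigma=0.8$, and $\chi u=0.2$. Then $\epsilon\simeq0.036$, and the
carriers lie around 0.5~kHz. The additional friction is
$|\eta|\simeq0.33$~s$^{-1}$, or 40\% of $2\gamma$. An error of
0.01~s$^{-1}$ in $\eta$ changes the profiles (\ref{main}) by 0.3\%
per mm. The Lorentzian part of the acceleration is
$u^2|B|\gtrsim2.6\times10^{-3}g$. This is small, but
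Eq.~(\ref{slow}) is linear in $f$, $\eta$, and $R$, so many
passages can be combined by least squares. The signal can also be
brought into resonance by giving the carrier the envelope
$\cos(\omega_0t/2)$. In the linear regime, the Lorentzian term then
contributes an amplitude of up to
$u^2|B|/(4\gamma\omega_0)\gtrsim0.14$~mm. This is comparable to the
amplitudes resolved in Ref.~\cite{Ivlev}.

Working with passages rather than resonance amplitudes also avoids
a sign ambiguity. Reference \cite{Ivlev} writes the restoring
acceleration as $\omega_0^2z+\alpha z^2+\beta z^3$ and finds
$|\alpha-\frac34\omega_0^2/\ell|\simeq30$ and
$|\alpha+\frac32\omega_0^2/\ell|\simeq320$, in units of
$(2\pi)^2$~Hz$^2$/mm, where $\ell<0$ is the scale of the driving
force. Besides the adopted solution, $\alpha\simeq-127$, these
relations admit $\alpha\simeq-87$. With the frequency-shift
coefficient measured there, $\kappa/2\pi=-0.95$~Hz/mm$^2$, and
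$\beta=\frac83\omega_0\kappa+\frac{10}9\alpha^2/\omega_0^2$, the
two solutions give $\beta/(2\pi)^2\simeq+19$ and
$-14$~Hz$^2$/mm$^2$. Equation (\ref{pass}) has only one solution.

Finally, we consider effects outside Eq.~(\ref{model}). Suppose
that the plasma follows $U$ with a short delay $\tau\ll1/\Omega$.
The responses $E_U$, $I_U$, and $I_{QU}$ then acquire factors
$1-i\Omega\tau_k+O(\Omega^2\tau^2)$ with real $\tau_k=O(\tau)$. The
mean second-order response of the plasma is even in $\Omega$ and,
like $\langle q_1^2\rangle$, is unchanged to first order. The cross
terms become proportional to
\begin{equation}
{\rm Re}\,\frac{1-i\Omega\tilde\tau}{\nu+i\Omega}
=-\tilde\tau+\frac{\nu(1+\nu\tilde\tau)}{\nu^2+\Omega^2},
\end{equation}
where $\tilde\tau$ is a difference of two delays. To first order,
the delay thus changes $A$ and $B$ but not the width, and its
effect on Eq.~(\ref{nu}) is $O(\Omega^2\tau^2)$.

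If an ion drag force $F_i(Q,z,U)$ is added to $QE$, the mean force
still depends on $\Omega$ only through Eq.~(\ref{corr}), so the
measured $\nu$ is unaffected. The logarithmic derivative of the
field given by Eq.~(\ref{main}), however, becomes
$(Q_0E'+\partial_zF_i)/(Q_0E+F_i)$. The drag and its gradient must
therefore be small or known; Ref.~\cite{Harper} estimates the drag
at no more than 9\% of the weight at pressures near 1~Pa. We have
also neglected random fluctuations and assumed a single charge
relaxation mode, as is appropriate for a conducting particle. A
fourth carrier frequency tests the latter assumption, since every
triple of frequencies must give the same $\nu$ in Eq.~(\ref{nu}).

To conclude, we have shown that the vertical motion of one particle
determines the shapes of the sheath field and of the charge profile
separately, together with the absolute charging rate, once the
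excitation reaches frequencies comparable to that rate. Within
Eq.~(\ref{model}), this removes both the constant-charge assumption
and the truncated expansion of Ref.~\cite{Ivlev}, without putting a
sheath model in their place. The method needs only an
audio-frequency voltage and fast particle tracking in an existing
setup, and it could decide between the competing profiles of
Ref.~\cite{Ding}. Its accuracy in a real discharge remains to be
tested.

\end{document}
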